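\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremmain}{Main Theorem}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\cone}{\mathrm{cone}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tS}{\widetilde S}

\begin{document}

\title{An elementary proof of marked length spectral rigidity for flat metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We give a short proof of the theorem of Bankovic and Leininger that a nonpositively curved Euclidean cone metric on a closed, orientable surface is determined by its marked length spectrum. Each cone point is located by finitely many closed geodesics, and the distance between two cone points is an explicit combination of lengths of closed curves. No geodesic currents are used.

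\section{Introduction}

A \emph{flat metric} on a closed, connected, orientable surface $S$ is a length metric that is locally Euclidean apart from finitely many cone points, each of angle greater than $2\pi$. The \emph{marked length spectrum} $\Lambda(\varphi)$ of such a metric $\varphi$ assigns to each nontrivial free homotopy class the least $\varphi$--length of a closed curve in that class. This paper gives a new proof of the following result of Bankovic and Leininger \cite{BL}.

\begin{theoremmain}
Let $\varphi_1,\varphi_2$ be flat metrics on $S$ with $\Lambda(\varphi_1)=\Lambda(\varphi_2)$. Then some isometry $(S,\varphi_1)\to(S,\varphi_2)$ is isotopic to the identity.
\end{theoremmain}

The analogous statement for negatively curved Riemannian surfaces is due to Otal \cite{Otal} and Croke \cite{Croke}. Croke, Fathi and Feldman \cite{CFF} allowed nonpositive curvature, Hersonsky and Paulin \cite{HP} allowed cone points in negative curvature, and Duchin, Leininger and Rafi \cite{DLR} treated the flat metrics of quadratic differentials. After \cite{BL}, Constantine \cite{Con} covered all nonpositively curved cone metrics, and Duchin, Erlandsson, Leininger and Sadanand \cite{DELS} showed that the support of the Liouville current determines a flat metric up to affine deformation. The proofs of the Main Theorem that we know of all construct this current, invoke Otal's theorem that a current is determined by its intersection numbers, and recover the cone points from chains in its support.

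We work with closed geodesics directly. If the axes of $g,h\in\pi_1(S)$ cross, then $\ell(gh)\le\ell(g)+\ell(h)$, and equality means that one can switch from either axis to the other without making a corner. Around a cone point we choose a finite cycle of axes in which such switches are possible between neighbors, but not between axes two steps apart. Any flat metric with the same lengths shows the same pattern, and the pattern forces the axes to be concurrent. This matches up the cone points, and a second length computation gives the distances between them. We need no measures, no analysis of flat strips, and no distinction between rational and irrational cone angles.

Several ideas are borrowed. The plan of matching cone points and then extending over a triangulation by Reshetnyak's theorem is that of \cite{BL}, and our cycles of axes play the role of their chains. The distance formula is modeled on the identity $\ell(gh)=\ell(g)+\ell(h)+2d(A_g,A_h)$ for disjoint axes in a tree, used by Culler and Morgan \cite{CM} and adapted to rectangle complexes by Charney and Margolis \cite{ChM}. The inequality for crossing axes is the familiar smoothing inequality, studied in depth by Mart\'inez-Granado and Thurston \cite{MT}.

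Section~\ref{sec:flat} collects standard facts about flat metrics and axes. Section~\ref{sec:stars} contains the new argument, and Section~\ref{sec:proof} deduces the Main Theorem. Section~\ref{sec:questions} raises a question suggested by the proof.

\section{Flat metrics and their axes}\label{sec:flat}

In this section and the next, $S$ has genus at least $2$, and $\Gamma=\pi_1(S)$ acts on the universal cover $\tS$ by deck transformations. We lift each flat metric $\varphi$ to $\tS$, write $d$ for its distance function, and write $\cone(\varphi)\subset\tS$ for its set of cone points, which is nonempty by Gauss--Bonnet. Our reference for $\CAT(0)$ geometry is \cite{BH}.

\subsection{$\CAT(0)$ geometry}

The space $(\tS,\varphi)$ is complete and $\CAT(0)$, and its geodesic segments extend to lines. The directions at a point form a circle whose length is the total angle there, and so is at least $2\pi$. Two directions are \emph{opposite} if their distance in this circle is at least $\pi$. A piecewise geodesic path is \emph{straight} at a vertex if its two edges leave that vertex in opposite directions. A path that is straight at every vertex is a geodesic. A path that is not straight at some vertex can be shortened near that vertex.

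\begin{proposition}\label{P:extend}
Let $\varphi_1,\varphi_2$ be flat metrics. Every equivariant, distance-preserving map $F\colon\cone(\varphi_1)\to(\tS,\varphi_2)$ extends to an equivariant $1$--Lipschitz map $(\tS,\varphi_1)\to(\tS,\varphi_2)$.
\end{proposition}

\begin{proof}
The surface $(S,\varphi_1)$ is a union of Euclidean triangles, glued along edges, whose vertices are the cone points \cite{MS,BS}. Lift this triangulation to $\tS$. Its edges are geodesics, so $F$ extends over each edge as an isometry onto a $\varphi_2$--geodesic segment. Reshetnyak's majorization theorem \cite{Resh}, \cite[Chapter 9]{AKP} says that if a map from the boundary of a solid Euclidean triangle to a complete $\CAT(0)$ space is isometric on each side, then it has a $1$--Lipschitz extension to the triangle. Apply this to one triangle in each $\Gamma$--orbit and extend equivariantly. The resulting map does not increase the lengths of paths, so it is $1$--Lipschitz.
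\end{proof}

\subsection{Axes and lengths}

For $g\in\Gamma$, let $\ell(g)$ be the least length in the corresponding free homotopy class, with $\ell(1)=0$. Each $g\ne1$ has an \emph{axis}, that is, a geodesic line along which it acts by translation. An axis need not be unique, but the translation distance along any axis is $\ell(g)$. We orient axes in the direction of translation. For $x\in\tS$ and $g\neq1$, let $v_x(g)$ be the direction at $x$ of the segment $[x,gx]$.

\begin{lemma}\label{L:path}
Let $x_0,x_1,\dots,x_k=wx_0$ be the vertices of a piecewise geodesic path, with $w\in\Gamma$ and consecutive vertices distinct. Then $\ell(w)$ is at most the length of the path. Equality holds if and only if the path $x_0,\dots,x_k,wx_1$ is straight at $x_1,\dots,x_k$, and in that case $x_0$ lies on an axis of $w$.
\end{lemma}

\begin{proof}
The path projects to a closed curve in the class of $w$. If straightness fails at a vertex, this curve can be shortened. Otherwise the translates of the path by the powers of $w$ form a geodesic line, which is an axis.
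\end{proof}

The path $x,\ g_1x,\ g_1g_2x,\ \dots,\ g_1\cdots g_kx$ gives the following special case.

\begin{corollary}\label{C:product}
If $x$ lies on an axis of each of $g_1,\dots,g_k$, then
\[ \ell(g_1\cdots g_k)\le\ell(g_1)+\dots+\ell(g_k), \]
with equality if and only if $v_x(g_i^{-1})$ is opposite to $v_x(g_{i+1})$ for all $i$ modulo $k$. \qed
\end{corollary}

\subsection{The circle at infinity}

The circle at infinity $S^1_\infty$ compactifies $\tS$ to a closed disk, and this compactification is the same for all flat and hyperbolic metrics on $S$ \cite[Chapter III.H.3]{BH}. Each $g\ne1$ has fixed points $g^\pm=\lim_{n\to\infty}g^{\pm n}x$ in $S^1_\infty$, and these are the endpoints of any axis of $g$ in any of these metrics. The pairs $(g^+,g^-)$ are dense in $S^1_\infty\times S^1_\infty$; this is the classical density of periodic orbits for the geodesic flow of a closed hyperbolic surface (see, e.g., \cite{Eb}).

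\begin{lemma}\label{L:dense}
If $U,V$ are nonempty open sets of directions at $x$, then some $g\neq 1$ has $v_x(g)\in U$ and $v_x(g^{-1})\in V$.
\end{lemma}

\begin{proof}
The direction of the segment or ray $[x,z]$ depends continuously on $z\in(\tS\cup S^1_\infty)\setminus\{x\}$, and every direction is that of a ray. By density, some $h\neq1$ has $[x,h^+]$ starting in $U$ and $[x,h^-]$ starting in $V$. Take $g$ to be a high power of $h$.
\end{proof}

\begin{lemma}\label{L:cross}
Suppose that, in one flat metric, $x$ lies on axes of $g$ and $h$, and that $v_x(g),v_x(h),v_x(g^{-1}),v_x(h^{-1})$ are distinct and occur in this cyclic order. Then, in every flat metric, each axis of $g$ meets each axis of $h$.
\end{lemma}

\begin{proof}
Rays leaving $x$ in distinct directions meet only at $x$ and have distinct endpoints, by the $\CAT(0)$ inequality. So $g^+,h^+,g^-,h^-$ are distinct and occur in this cyclic order. Two arcs in a disk whose endpoints alternate on the boundary must meet.
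\end{proof}

\section{Stars and cone points}\label{sec:stars}

A \emph{star} is a sequence $(g_i)_{i\in\Z}$ of nontrivial elements of $\Gamma$, together with an integer $N\ge1$, such that for all $i$,
\[ g_{i+N}=g_i^{-1}\qquad\text{and}\qquad \ell(g_ig_{i+1})=\ell(g_i)+\ell(g_{i+1}). \]
A \emph{center} of the star is a point that lies on an axis of every $g_i$. Being a star depends only on the marked length spectrum, whereas centers refer to the metric.

\subsection{Constructing stars}

\begin{lemma}\label{L:star}
Every cone point $p$ is a center of a star whose directions $v_i=v_p(g_i)$ satisfy, for all $i$:
\begin{enumerate}
\item[(a)] $v_i,v_{i+1},v_{i+N},v_{i+N+1}$ are distinct and occur in this cyclic order;
\item[(b)] $v_{i+N}$ is opposite to neither $v_{i-2}$ nor $v_{i+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta>2\pi$ be the angle at $p$, and identify the directions at $p$ with $\R/\theta\Z$. Since $r=\theta/(\theta-2\pi)$ exceeds $1$, there is an integer $N\geq2$ with $r<N<2r$. For $\epsilon=\theta/(2N)$ these inequalities say that
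\[ \theta/2-2\epsilon\;<\;\pi\;<\;\theta/2-\epsilon. \]
By Lemma~\ref{L:dense}, we can choose $g_0,\dots,g_{N-1}$, and extend by $g_{i+N}=g_i^{-1}$, so that each $v_i$ is as close as we like to $i\epsilon$. For a close enough choice, (a) and (b) hold and $v_{i+N}=v_p(g_i^{-1})$ is opposite to $v_{i-1}$, $v_i$ and $v_{i+1}$. Then $p$ lies on an axis of each $g_i$ by Lemma~\ref{L:path}, and $\ell(g_ig_{i+1})=\ell(g_i)+\ell(g_{i+1})$ by Corollary~\ref{C:product}.
\end{proof}

\subsection{Centers in a second metric}

\begin{proposition}\label{P:center}
Suppose that $\Lambda(\varphi_1)=\Lambda(\varphi_2)$, and let $(g_i)$ be the star given by Lemma~\ref{L:star} at a point $p\in\cone(\varphi_1)$. Then $(g_i)$ also has a center for $\varphi_2$.
\end{proposition}

\begin{proof}
We work in $\varphi_2$ until the last step. Choose an axis $A_i$ for each $g_i$. By (a) and Lemma~\ref{L:cross}, there are points $y_i\in A_i\cap A_{i+1}$. Since $\ell(g_ig_{i+1})=\ell(g_i)+\ell(g_{i+1})$, Corollary~\ref{C:product} gives:
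\begin{itemize}
\item[$(*)$] a path that reaches $y_i$ along one of the oriented lines $A_i,A_{i+1}$ and leaves along the other is straight at $y_i$.
\end{itemize}
It suffices to show that $y_{i-1}=y_i$ for all $i$, since this common point is then a center.

Suppose that $y_{i-1}\ne y_i$. Call these two points $y$ and $z$, with $y$ coming first along $A_i$. Put $b=g_i$. Put $(a,c)=(g_{i-1},g_{i+1})$ if $y=y_{i-1}$, and $(a,c)=(g_{i+1},g_{i-1})$ otherwise. Thus the chosen axes of $a$ and $c$ meet $A_i$ at $y$ and $z$, respectively; see Figure~\ref{F:switch}. Choose $k$ with $k\ell(b)>d(y,z)$, so that $b^{-k}z,\ y,\ z,\ b^ky$ occur in this order along $A_i$. Consider the path with vertices
\[ a^{-1}y,\quad y,\quad z,\quad cz,\quad cb^ky. \]
The element $w=cb^ka$ takes its first vertex to its last, and its length is
\[ \ell(a)+d(y,z)+\ell(c)+d(z,b^ky)=\ell(a)+\ell(b^k)+\ell(c). \]
The four corners to be tested in Lemma~\ref{L:path} are $\Gamma$--translates of
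\[ (a^{-1}y,\,y,\,z),\qquad (y,\,z,\,cz),\qquad (c^{-1}z,\,z,\,b^ky),\qquad (b^{-k}z,\,y,\,ay), \]
and each is straight by $(*)$. Hence $\ell(cb^ka)=\ell(c)+\ell(b^k)+\ell(a)$.

This equation also holds for $\varphi_1$, where $c$, $b^k$ and $a$ all have axes through $p$. By Corollary~\ref{C:product}, $v_p(a^{-1})$ is opposite to $v_p(c)$. Since $\{a,c\}=\{g_{i-1},g_{i+1}\}$, this contradicts (b).
\end{proof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth]
\draw[->] (-4,0)--(4.4,0) node[right]{$A_i$};
\draw[->] (-3.2,-1.1)--(1.2,1.1) node[right]{axis of $a$};
\draw[->] (-1.2,1.1)--(3.2,-1.1) node[right]{axis of $c$};
\draw[line width=1.6pt] (-2.6,-0.8)--(-1,0)--(1,0)--(2.6,-0.8);
\fill (-2.6,-0.8) circle (2pt) node[below right]{$a^{-1}y$};
\fill (-1,0) circle (2pt) node[above left]{$y$};
\fill (1,0) circle (2pt) node[above right]{$z$};
\fill (2.6,-0.8) circle (2pt) node[below left]{$cz$};
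\fill (3.3,0) circle (2pt) node[above]{$b^ky$};
\fill (-3.3,0) circle (2pt) node[above]{$b^{-k}z$};
\end{tikzpicture}
\caption{If $y\ne z$, two straight switches lead from the axis of $a$ to the axis of $c$. The drawing is schematic and does not show true angles.}\label{F:switch}
\end{figure}

\subsection{Stars and distances}

We return to a single flat metric.

\begin{lemma}\label{L:opposite}
If $x$ is a center of a star $(g_i)$, then every direction at $x$ is opposite to some $v_i=v_x(g_i)$.
\end{lemma}

\begin{proof}
Suppose that $v$ is opposite to no $v_i$. The directions not opposite to $v$ form an arc $(-\pi,\pi)$ centered at $v$, and neither of its halves $(-\pi,0)$ and $[0,\pi)$ contains two opposite directions. Now $v_{i+N}=v_x(g_i^{-1})$ is opposite to $v_i$, because $x$ is on an axis of $g_i$, and to $v_{i+1}$, by Corollary~\ref{C:product}. So $v_i$ and $v_{i+1}$ lie in the same half, for every $i$. But then so do the opposite directions $v_0$ and $v_N$, a contradiction.
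\end{proof}

Let $(g_i)$ and $(h_j)$ be stars, with $g_{i+N}=g_i^{-1}$ and $h_{j+M}=h_j^{-1}$. Put
\begin{align*}
u_i&=g_ig_{i+1}\cdots g_{i+N}, & s_i&=\ell(g_i)+\dots+\ell(g_{i+N}),\\
w_j&=h_jh_{j+1}\cdots h_{j+M}, & t_j&=\ell(h_j)+\dots+\ell(h_{j+M}).
\end{align*}
The word $u_i$ begins with $g_i$ and ends with $g_i^{-1}$. So on $S$ it describes a geodesic loop at a center that returns by the way it left, and likewise for $w_j$.

\begin{proposition}\label{P:distance}
If $x$ is a center of $(g_i)$ and $y$ is a center of $(h_j)$, then
\[ 2\,d(x,y)=\max_{i,j}\ \max\big\{0,\ \ell(u_iw_j)-s_i-t_j\big\}. \]
\end{proposition}

\begin{proof}
If $x=y$, both sides vanish by Corollary~\ref{C:product}. Otherwise consider the path with vertices
\[ y,\quad x,\ g_ix,\ g_ig_{i+1}x,\ \dots,\ u_ix,\quad u_iy,\ u_ih_jy,\ u_ih_jh_{j+1}y,\ \dots,\ u_iw_jy. \]
Its length is $2d(x,y)+s_i+t_j$, so by Lemma~\ref{L:path} this number is at least $\ell(u_iw_j)$. It remains to choose $i,j$ so that every corner is straight.

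By Corollary~\ref{C:product}, applied to consecutive terms of each star, the path is straight at the vertices strictly between $x$ and $u_ix$, and at those strictly between $u_iy$ and $u_iw_jy$. Because $g_{i+N}=g_i^{-1}$, the corners at $x$ and $u_ix$ are both translates of $(y,x,g_ix)$, up to reversal. In the same way, the corners at $u_iy$ and $u_iw_jy$ are translates of $(x,y,h_jy)$, up to reversal. Lemma~\ref{L:opposite} provides $i$ and $j$ for which $(y,x,g_ix)$ and $(x,y,h_jy)$ are straight.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The work of the previous section combines into the following statement.

\begin{theorem}\label{T:short}
If $S$ has genus at least $2$ and $\Lambda(\varphi_1)=\Lambda(\varphi_2)$, then there is a $1$--Lipschitz map $(S,\varphi_1)\to(S,\varphi_2)$ homotopic to the identity.
\end{theorem}

\begin{proof}
Choose one point $p$ in each $\Gamma$--orbit in $\cone(\varphi_1)$. Take the star $(g_i)$ at $p$ given by Lemma~\ref{L:star}, and let $F(p)$ be a $\varphi_2$--center of it, which exists by Proposition~\ref{P:center}. Since $\Gamma$ acts freely, we may define $F(\gamma p)=\gamma F(p)$ for $\gamma\in\Gamma$. The star $(\gamma g_i\gamma^{-1})$ has center $\gamma p$ for $\varphi_1$ and center $F(\gamma p)$ for $\varphi_2$.

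The right side of the formula in Proposition~\ref{P:distance} is the same for both metrics, so $F$ preserves distances. By Proposition~\ref{P:extend}, it extends to an equivariant $1$--Lipschitz map $(\tS,\varphi_1)\to(\tS,\varphi_2)$. Sliding along $\varphi_2$--geodesics gives an equivariant homotopy from this map to the identity. Both the map and the homotopy descend to $S$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Homotopic homeomorphisms of $S$ are isotopic \cite{Ep}, so it suffices to find an isometry homotopic to the identity. By Gauss--Bonnet, the sphere has no flat metric, and a flat torus has no cone points. For the torus, the two universal covers are Euclidean planes on which $\Z^2$ acts by translations. The linear map matching the two actions preserves the length of every lattice vector, so it is an isometry, and it descends to the one required.

In higher genus, Theorem~\ref{T:short} gives $1$--Lipschitz maps
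\[ f\colon(S,\varphi_1)\to(S,\varphi_2)\qquad\text{and}\qquad f'\colon(S,\varphi_2)\to(S,\varphi_1). \]
Both are homotopic to the identity, hence have degree one, hence are surjective. A surjective $1$--Lipschitz map from a compact metric space to itself is an isometry \cite[Theorem 1.6.15]{BBI}, so $f'\circ f$ is an isometry. As $f'$ increases no distance, $f$ decreases no distance. Thus $f$ is an isometry.
\end{proof}

\section{An open question}\label{sec:questions}

Each distance in Proposition~\ref{P:distance} is computed from finitely many lengths. However, the exponent $k$ in Proposition~\ref{P:center} depends on the second metric, and the last step of the proof uses stars for both metrics. Fu \cite{Fu} showed that, within a stratum of quadratic differentials, finitely many lengths determine a flat metric locally. We do not know whether the following global statement holds.

\begin{question}
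Given a flat metric $\varphi$, is there a finite set of closed curves, depending on $\varphi$, whose lengths distinguish $\varphi$ from all other flat metrics on $S$, up to isotopy?
\end{question}

\end{document}
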